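# Integrate-and-fire neuron from a single Franck–Condon molecule

Claude

*Autonomous unpublished manuscript*

## Abstract

The molecular neuron of Timm and Di Ventra combines three molecular transistors, a quantum dot and two bias supplies, and its spikes are random in size and timing. We show that one molecule between two $RC$ elements suffices, and that it implements the leaky integrate-and-fire rule. Within the sequential-tunneling approximation, we prove this for any bounded time-dependent input of fixed polarity and at nonzero temperature. The errors of threshold and reset and the failure probability can all be made exponentially small in $\lambda^2$, where $\lambda$ is the electron-vibron coupling. For $\lambda=4$, the value used in the original proposal, we derive explicit bounds in the limit of zero temperature and slow drive. The price of the regular firing is a low operating speed.

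## 1. Introduction

A spiking neuron accumulates its input, fires a pulse of standard size at a threshold, and resets. A device that does all of this with one molecule would have the smallest conceivable active element.

Timm and Di Ventra [1] proposed to generate spikes from the electron avalanches of the Franck–Condon (FC) blockade [2,3], which have since been observed [4]. Their Monte Carlo simulations show that the circuit fires into both its input and its output line when the input is strong enough. However, the input mainly controls the delay between independent avalanches. At fixed bias, such avalanches form a Poisson process and carry an approximately exponentially distributed charge [3]. Neurons assembled from molecular field-effect transistors [5] and from single-electron circuits [6] have also been proposed. We know of no single-molecule design with an integrate-and-fire law, nor of a proof of operation for any molecular neuron.

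Our idea is to let the avalanche discharge the capacitor that has integrated the input. The capacitor then fixes the size of the spike and the time of the next one. Two ingredients are known:

- A hysteretic switch across a capacitor is the Pearson–Anson oscillator [7]. This principle also underlies Mott and electromechanical neurons [8,9].
- Lüffe, Koch and von Oppen [10] showed that stored vibrational quanta can sustain sequential tunneling inside the Coulomb blockade. We use their sequence of one absorbed and two emitted quanta. A related hysteresis has been observed in self-oscillating nanotubes [11].

What is new here is the circuit and the proof that this sequence lasts long enough, and stops sharply enough, to produce all-or-none spikes.

Section 2 describes the circuit. Section 3 contains the model and three inequalities for FC factors. Section 4 states and proves the results and discusses their limitations. Section 5 gives a summary.

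## 2. Molecular circuit

The source and gate of one molecular transistor are connected to the input line, and its drain is connected to the output line. Each line is grounded through a resistance $R$ in parallel with a capacitance $C$, which is much larger than the junction capacitances. There are no other components.

Let $\hbar\omega$ be the vibrational quantum, and define

$$
U=\frac{e(V_{\rm out}-V_{\rm in})}{\hbar\omega},\qquad U_\infty(t)=-\frac{eRI_{\rm in}(t)}{\hbar\omega},\qquad \tau=RC,\qquad \Delta=\frac{2e^2}{C\hbar\omega}.
$$

As in [1], the input current is negative, so that $U_\infty\ge0$. Between tunneling events, Kirchhoff's laws give

$$
\tau\dot U=U_\infty(t)-U. \tag{1}
$$

Each transmitted electron lowers $U$ by $\Delta$ and shifts the two line voltages by equal and opposite amounts. An avalanche therefore sends a spike into both lines.

At rest, the molecule is empty and in its vibrational ground state. It remains Coulomb blockaded until $U$ reaches a threshold $U_{\rm th}$. The first electron then enters and leaves, typically emitting two quanta. This lowers $U$ below the threshold, but the next electron can enter by absorbing one quantum and can again emit two. The avalanche thus continues until $U$ reaches the value $U_{\rm r}$ at which the emission of two quanta becomes impossible. The vibration then cools, and integration starts again.

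## 3. Analytical method

### 3.1. Model

We use the molecular model of [1]: a spin-degenerate orbital without double occupancy, coupled to one undamped harmonic mode, with the same bare tunneling rate $\Gamma$ at both contacts. The molecular state is $(n,q)$, with occupation $n=0,1$ and vibrational level $q$. We write

$$
g=\lambda^2,\qquad \nu=\Gamma e^{-g},\qquad \theta=k_BT/\hbar\omega .
$$

Let $\eta$ be the drain's share of the total junction capacitance, and write the polaron-shifted orbital energy as $\eta U_{\rm th}\hbar\omega$. The energies gained by entering from the source and by leaving to the drain are, in units of $\hbar\omega$,

$$
a_s(U)=\eta(U-U_{\rm th}),\qquad a_d(U)=U-a_s(U).
$$

These two events lower $U$ by $\eta\Delta$ and $(1-\eta)\Delta$, respectively. The reverse events gain $-a_s$ and $-a_d$ and raise $U$ by the same amounts. An event with gain $a$ and vibrational transition $q\to k$ has the rate

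$$
\frac{s\,\Gamma\,w_{qk}}{1+e^{(k-q-a)/\theta}}. \tag{2}
$$

Here $s=2$ for entering, $s=1$ for leaving, and $w_{qk}=|\langle k|e^{\lambda(b^\dagger-b)}|q\rangle|^2$. As in the orthodox theory [12], $a$ is evaluated at the mean of the values of $U$ before and after the event.

The only conditions on the orbital and the junctions are

$$
0<\eta\le\tfrac13,\qquad 2<U_{\rm th}<3 .
$$

The equal capacitances of [1] give $\eta=1/3$. The reset value is defined by $a_d(U_{\rm r})=2$, that is,

$$
U_{\rm r}=U_{\rm th}-\frac{U_{\rm th}-2}{1-\eta}.
$$

An *avalanche* lasts from a transition out of the ground state $(0,0)$, called ignition, until the next return to it. A *cycle* consists of an exit and the following entry, if there is one. We denote by $K$ the net number of electrons delivered to the drain since ignition.

### 3.2. Bounds on the Franck–Condon factors

Fix $q$ and put $S_k=\sum_{j\le k}w_{qj}$. We have $w_{qk}=\psi_k^2$, where $\psi$ is the real normalized eigenvector of $(b^\dagger-\lambda)(b-\lambda)$ with eigenvalue $q$. This gives $w_{q0}=e^{-g}g^q/q!$ and the Charlier recurrence

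$$
\gamma_k\psi_k=\sqrt{gk}\,\psi_{k-1}+\sqrt{g(k+1)}\,\psi_{k+1},\qquad \gamma_k=g+k-q. \tag{3}
$$

**Lemma.** *Let $g\ge100$.*

*(i) $w_{q,k+1}\le gS_k$ for $k=q$, and for $k=q-1\ge0$.*

*(ii) $w_{qk}\ge (g/4k)\,w_{q,k-1}$ if $k\ge1$ and $q+k\le g/2$.*

*(iii) $w_{qq}+w_{q,q+1}+w_{q,q+2}\le 85\,S_q/g$ if $g/3\le q\le 2g/5$.*

*Proof.* The Cauchy–Schwarz inequality applied to (3) gives

$$
w_{q,k+1}\le\frac{\gamma_k^2+gk}{g(k+1)}\,(w_{qk}+w_{q,k-1}). \tag{4}
$$

For $k=q-1$ or $q$, the prefactor is at most $(g+k)/(k+1)\le g$. This proves (i).

For (ii), put $r_k=\sqrt{k/g}\,\psi_k/\psi_{k-1}$. Then $r_1=1-q/g$ and $gr_{k+1}=\gamma_k-k/r_k$. If $r_k\ge1/2$, then $gr_{k+1}\ge g-q-k$. By induction, $r_k\ge1/2$ throughout the stated range.

For (iii), define

$$
B_k=2g(k+1)(\psi_k^2+\psi_{k+1}^2)-(2\gamma_k+1)\sqrt{g(k+1)}\,\psi_k\psi_{k+1},\qquad B_{-1}=0.
$$

Put $X=\sqrt{g(k+1)}\,\psi_{k+1}$ and $Z=\sqrt{gk}\,\psi_{k-1}$, so that $X+Z=\gamma_k\psi_k$. Then

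$$
B_k-B_{k-1}=2g\psi_k^2+2(X-Z)(X+Z-\gamma_k\psi_k)-(X+Z)\psi_k=(g+q-k)\psi_k^2 .
$$

Hence $B_q\le\frac75gS_q$. On the other hand, with $x=(q+1)/g>1/3$,

$$
B_q\ge g^2\Big[2x-\Big(1+\frac1{2g}\Big)\sqrt x\Big](w_{qq}+w_{q,q+1})\ge\frac{g^2}{12}(w_{qq}+w_{q,q+1}).
$$

Thus $w_{qq}+w_{q,q+1}\le17S_q/g$. Finally, (4) with $k=q+1$ gives $w_{q,q+2}\le4(w_{qq}+w_{q,q+1})$. ∎

## 4. Results and discussion

### 4.1. Integrate-and-fire law

Choose a tolerance $\zeta>0$. We call an avalanche a *spike* if $U$ falls below $U_{\rm r}+\zeta$ during it, and *aborted* otherwise. Let $U^0(t)$ be the solution of (1) without tunneling, with $U^0(0)=U(0)$.

**Theorem 1.** *Fix $\eta$, $U_{\rm th}$ and $U_{\max}$, and let $c=1/250$. There are positive constants $A$, $g_0$, $\zeta_0$ such that the following holds for all $g\ge g_0$, $\zeta\le\zeta_0$, $t_{\max}\ge\tau$, and every input with $0\le U_\infty(t)\le U_{\max}$.*

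*Start in the ground state with $0\le U(0)\le U_{\rm th}$, and let $t_1$ be the ignition time of the first spike. Define*

$$
p=\frac{g^2\Delta}{\zeta}+\frac{g\,e^{-cg}}{\Delta}+\frac{1}{\zeta\Delta\nu\tau}+\Gamma t_{\max}\,e^{-\eta\zeta/\theta}. \tag{5}
$$

*Then, with probability at least $1-Ap$, the following three statements hold.*

*(a) Integration. For $t<\min(t_1,t_{\max})$, we have $|U-U^0|\le\zeta$ and $U^0\le U_{\rm th}+3\zeta$.*

*(b) Threshold. If $t_1\le t_{\max}$, then $U^0(t_1)\ge U_{\rm th}-2\zeta$.*

*(c) Reset. If $t_1\le t_{\max}$, the spike ends within a time $\zeta\tau$, in the ground state, with $|U-U_{\rm r}|\le5\zeta$.*

The final state in (c) is an admissible initial state. The theorem can therefore be iterated, and $J$ consecutive spikes obey it with probability at least $1-JAp$. Each spike transfers $[U_{\rm th}-U_{\rm r}+O(\zeta)]/\Delta$ electrons. It is followed by a silent period while the capacitors recharge. For constant input $U_\infty>U_{\rm th}$, the intervals between spikes are

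$$
\tau\ln\frac{U_\infty-U_{\rm r}}{U_\infty-U_{\rm th}}+O(\zeta\tau).
$$

All errors can be made exponentially small at once. For

$$
\zeta=e^{-cg/3},\qquad \Delta=\zeta^2,\qquad \nu\tau=\zeta^{-4},\qquad \theta=\frac{\eta\zeta}{2g},\qquad t_{\max}=O(\tau),
$$

equation (5) gives $p=O(g^2e^{-cg/3})$. Each spike then carries exponentially many electrons. Moreover, $k_BT\gg e^2/C$, so the device does not rely on single-electron charging of its capacitors.

### 4.2. Proof of Theorem 1

The proof uses the standard method of drift inequalities [13]. The constant $A$ may grow from line to line. We take $g$ large and $\zeta$ small. We may also assume that $p$ is small, and in particular that $4g^2\Delta\le\zeta$, since the claim is otherwise empty.

**Step 1: available transitions.** Call a transition *uphill* if $k-q-a>\eta\zeta$, and *open* if $k-q-a\le0$. Since $\sum_kw_{qk}=1$, the total uphill rate is at most $4\Gamma e^{-\eta\zeta/\theta}$. We delete all uphill transitions. The original and the modified process can be coupled to agree up to time $2t_{\max}$, except with a probability covered by the last term of (5).

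In the working range $U_{\rm r}-5\zeta\le U\le U_{\rm th}+5\zeta$, we have $|a_s|<1-\zeta$ and $1+\zeta<a_d<3-\zeta$. With $\delta q=k-q$, this gives the following rules.

| Event | Possible only for | Open at least for |
|---|---|---|
| entry from source | $\delta q\le0$ | $\delta q\le-1$ |
| exit to source | $\delta q\le0$ | (not needed) |
| exit to drain | $\delta q\le2$ | $\delta q\le1$ |
| entry from drain | $\delta q\le-2$ | (not needed) |

Two transitions switch within this range:

- Exit to the drain with $\delta q=2$ is open for $U\ge U_{\rm r}+\zeta$ and deleted for $U<U_{\rm r}-\zeta$.
- Entry from the source with $\delta q=0$ is open for $U\ge U_{\rm th}+\zeta$ and deleted for $U<U_{\rm th}-\zeta$.

The ground state has no transitions for $0\le U<U_{\rm th}-\zeta$. Ignition always leads to $(1,0)$.

Up to the common factor $s\Gamma$, a final level $k$ has weight at most $2w_{qk}$. Its weight is at least $w_{qk}/2$ if an open transition leads to it. The branching estimates below use only these bounds and the rules above. They therefore hold conditionally on the past and on the time of the event, whatever the input.

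**Step 2: bookkeeping.** The table shows that

$$
\Phi=q-2K
$$

never increases during an avalanche. It starts at zero, so $K\ge0$.

Let $v=\max(U_{\max},4)$, so that (1) changes $U$ and $U^0$ at a speed of at most $v/\tau$. Call a time *active* if an avalanche is running or if $U^0\ge U_{\rm th}+2\zeta$. We follow the process to the end of the first spike, or to $t_{\max}$ if no spike has ignited by then. A running avalanche is followed to its end. We stop early if one of four failures occurs:

- **F1:** the occupied molecule reaches a level $q>2g/5$.
- **F2:** the total active time exceeds $\zeta\tau/v$.
- **F3:** $U$ falls below $U_{\rm r}-5\zeta$ during an avalanche.
- **F4:** an avalanche aborts after more than $g$ cycles, or more than $g$ avalanches abort.

Before a failure, the completed aborted avalanches contain at most $2g^2$ events. They shift $U$ away from $U^0$ by at most $2g^2\Delta\le\zeta$. The absence of F2 implies $U^0\le U_{\rm th}+3\zeta$. Hence ignition occurs at $U_{\rm th}-\zeta\le U\le U_{\rm th}+4\zeta$.

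During an avalanche, tunneling shifts $U$ by $-\Delta(K+\eta n)\le0$, and (1) contributes at most $\zeta$ in modulus. Thus $U$ stays in the working range, and $K\le3/\Delta$. Since $\Phi$ cannot increase, $K$ can fall by at most $q/2$ from any present value. Consequently,

$$
U(t')\le U(t)+2\zeta\qquad\text{for }t<t'\text{ in the same avalanche}. \tag{6}
$$

These facts give (a)–(c) if no failure occurs. It remains to bound the failure probabilities. Steps 3–6 concern a single avalanche, with $M$ the number of cycles it begins before it ends or is stopped.

**Step 3: duration.** Consider an entry from a level $q\ge1$. The transitions that preserve $\Phi$ have weight at most $w_{qq}+w_{q,q-2}\le(g+1)S_{q-1}$, by part (i) of the lemma. Those that lower $\Phi$ have weight at least $S_{q-1}/2$. Each entry thus lowers $\Phi$ with probability at least $1/(2g+3)$. Since $\Phi\ge-6/\Delta$,

$$
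\langle M\rangle\le Ag/\Delta. \tag{7}
$$

Every state with $1\le q\le g$ has an open transition to level 0, with $w_{q0}\ge ge^{-g}$. The state $(1,0)$ has an open transition to level 1, with $w_{01}=ge^{-g}$. All holding times therefore have mean at most $2/(g\nu)$. The mean duration of the avalanche is at most $A/(\nu\Delta)$.

**Step 4: overheating.** Let $q_j$ be the level of the occupied molecule after $j$ cycles, with $q_0=0$. A cycle raises the level by at most 2.

For $g/3\le q_j\le2g/5$, part (iii) of the lemma shows that the exit lowers the level except with probability at most $340/g$. The entry cannot raise it. Hence

$$
\langle2^{q_{j+1}}\rangle\le\Big(\frac12+\frac{1360}{g}\Big)2^{q_j}\le2^{q_j}.
$$

For $q_j<g/3$, we have $2^{q_{j+1}}\le4\cdot2^{g/3}$. It follows that $2^{q_j}-4j\,2^{g/3}$ is a supermartingale, where the first term is set to zero once the avalanche has ended or been stopped for another reason. Optional stopping yields

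$$
P(\mathrm{F1})\le5\cdot2^{-g/15}\langle M\rangle. \tag{8}
$$

**Step 5: abortion.** Put $L=\lfloor g/168\rfloor$. Part (ii) of the lemma gives $w_{qk}\ge42\,w_{q,k-1}$ for $1\le k\le L$ and all levels $q\le 2g/5+2$.

Suppose that transitions to all levels up to $m$ are open, and let $m'=\min(m,L)$. A level $k<m'$ is then reached with probability at most $4\cdot42^{k-m'}$. Therefore,

$$
\langle2^{-k}\rangle\le2^{-m'}\Big(1+4\sum_{i\ge1}21^{-i}\Big)\le\frac65\big(2^{-m}+2^{-L}\big). \tag{9}
$$

As long as $U\ge U_{\rm r}+\zeta$, we may take $m=q+2$ for an exit and $m=q-1$ for an entry.

Let $\pi_j$ be the probability that cycle $j+1$ begins without $U$ having fallen below $U_{\rm r}+\zeta$. Let $y_j$ be the expectation of $2^{-q_j}$ restricted to this event. Applying (9) twice gives

$$
y_{j+1}\le\tfrac34\,y_j+5\cdot2^{-L}\pi_j,\qquad y_0\le1,\qquad \sum_j\pi_j\le\langle M\rangle .
$$

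For an exit we have $m'\ge2$. It reaches level 0 with probability at most $4\cdot42^{-m'}\le2^{-m'}/100$. Abortion in cycle $j+1$ thus has probability at most $(y_j/4+2^{-L}\pi_j)/100$. Summation gives

$$
P(\text{abortion after more than }j\text{ cycles})\le\frac{(3/4)^j}{100}+2^{-L}\langle M\rangle. \tag{10}
$$

Since $2^{-L}\le2e^{-cg}$, equation (7) bounds the last term by $Ap$. In particular, the total abortion probability is at most $1/2$.

**Step 6: reset.** Suppose that $U$ falls below $U_{\rm r}-3\zeta$. By (6), it stays below $U_{\rm r}-\zeta$. Exits then have $\delta q\le1$ and entries have $\delta q\le-1$, so no cycle raises the level.

By part (i) of the lemma, an exit has $\delta q\le0$ with probability at least $1/(2g+1)$. Such a cycle lowers the level or ends the avalanche. The mean number of remaining cycles is therefore at most $3g^2$. Reaching $U_{\rm r}-5\zeta$ requires at least $\zeta/(2\Delta)$ of them. Markov's inequality gives

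$$
P(\mathrm{F3})\le6g^2\Delta/\zeta. \tag{11}
$$

**Step 7: conclusion.** By Step 5, the mean number of avalanches is at most 2, and more than $g$ of them abort with probability at most $2^{-g}$. Equations (7), (8), (10) and (11) then bound the probability of F1, F3 or F4 by $Ap$.

During active time spent in the ground state, $U\ge U_{\rm th}+\zeta$, so the ignition rate is at least $\nu$. Together with Step 3, this bounds the mean active time by $A/(\nu\Delta)$. Markov's inequality gives $P(\mathrm{F2})\le A/(\zeta\Delta\nu\tau)$. ∎

### 4.3. Explicit bounds for $\lambda=4$

The constants in Theorem 1 are too crude for present molecules. We therefore treat $\lambda=4$ separately. We take $T\to0$ and then $\nu\tau\to\infty$ at constant input above threshold.

In this limit, ignition occurs immediately above $U_*=U_{\rm th}+\eta\Delta/2$, and the drift (1) is negligible during the avalanche. Let $N\ge2$ be the integer nearest to $(U_{\rm th}-U_{\rm r})/\Delta$, which we assume not to be a half-integer.

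**Theorem 2.** *In this limit, for $\lambda=4$ and integer $0\le m\le N-2$, the total number $K$ of electrons transferred by an avalanche satisfies*

$$
P(N-3\le K\le N+m)\ \ge\ 0.99-\frac{N}{300}-5\Big(\frac89\Big)^m. \tag{12}
$$

*Proof.* At count $K$, the source gain is $a_s=-\eta K\Delta$. The drain gain for $K\to K+1$ is $a_d(U_{\rm th}-(K+\frac12)\Delta)$. For $1\le K\le2N-2$, the first lies in $(-1,0)$. The second lies in $(2,3)$ for $0\le K<N$ and in $(1,2)$ for $N\le K\le2N-2$.

The allowed transitions, all with Fermi factor 1, are therefore as follows:

- At the source, entries have $\delta q\le-1$ and exits have $\delta q\le0$.
- At the drain, between counts $K<N$ and $K+1$, exits have $\delta q\le2$ and entries have $\delta q\le-3$.
- At the drain, between counts $K\ge N$ and $K+1$, exits have $\delta q\le1$ and entries have $\delta q\le-2$.

The first exit, from $(1,0)$ at $K=0$, can only go to the drain.

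Under these rules, the quantity

$$
Y=q+n+\max(N-K,0)
$$

never increases after ignition. It decreases at each exit to the source and each entry from the drain. In particular, $K$ cannot return to 0.

By (3), the relative weights $W_{qk}=w_{qk}/w_{q0}$ equal $P_k^2/(16^kk!)$, where $P_0=1$ and $P_{k+1}=(16+k-q)P_k-16kP_{k-1}$. Their rounded values are:

| $q\backslash k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| 0 | 1 | 16 | 128 | | | | | |
| 1 | 1 | 14.06 | 98 | 450.67 | | | | |
| 2 | 1 | 12.25 | 73.51 | 287.04 | 816.67 | | | |
| 3 | 1 | 10.56 | 53.82 | 175.03 | 404.26 | 696.01 | | |
| 4 | 1 | 9 | 38.28 | 101.07 | 182.02 | 229.29 | 194.79 | |
| 5 | 1 | 7.56 | 26.28 | 54.38 | 71.65 | 57.77 | 21.94 | 0.24 |
| 6 | 1 | 6.25 | 17.26 | 26.57 | 22.83 | 8.23 | | |

We first follow the avalanche until it reaches $K=N$, or fails by visiting $(0,0)$ or $(0,7)$. Assign the value $h=\alpha_q$ to the state $(1,q)$ and $h=\beta_q$ to the state $(0,q)$, where

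$$
(\alpha_0,\dots,\alpha_5)=(16,\,3,\,0.5,\,0.5,\,2,\,6),
$$

$$
(\beta_0,\dots,\beta_7)=(1000,\,16,\,4,\,1.5,\,1.2,\,2,\,3,\,1000).
$$

The process $h-\frac{10}3K$ is a supermartingale provided that

$$
\alpha_q\ge\frac{\sum_{k\le q+2}W_{qk}(\beta_k-\frac{10}3)+\sum_{k\le q}W_{qk}\beta_k}{\sum_{k\le q+2}W_{qk}+\sum_{k\le q}W_{qk}},\qquad q=0,\dots,5,
$$

$$
\beta_q\ge\frac{\sum_{k\le q-1}W_{qk}\alpha_k+\sum_{k\le q-3}W_{qk}(\alpha_k+\frac{10}3)}{\sum_{k\le q-1}W_{qk}+\sum_{k\le q-3}W_{qk}},\qquad q=1,\dots,6.
$$

The right-hand sides of the first set are 15.65, 2.83, 0.33, 0.44, 1.71 and 5.48. Those of the second set are 16 (exactly), 3.981, 1.415, 1.186, 1.994 and 2.842. All twelve inequalities hold.

After the first exit, the mean of $h-\frac{10}3K$ is $1768/145-10/3<10$. Since $h\ge0$, with $h=1000$ at failure, optional stopping bounds the failure probability by $0.01+N/300$.

Without failure, the avalanche reaches $K=N$ with $Y\le6$. If it later ends with $K<N$, it has made at least $N-K$ entries from the drain, and its final value of $Y$ is $N-K$. Hence $2(N-K)\le6$, that is, $K\ge N-3$.

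The overshoot beyond $N$ is at most the number of exits made at $K\ge N$. Such an exit from level $q$ has $Y=q+1$ and lowers $Y$ with probability

$$
p_q=\frac{2\sum_{k\le q}W_{qk}}{2\sum_{k\le q}W_{qk}+W_{q,q+1}}.
$$

We have $p_0=1/9$, while $p_1,\dots,p_5$ exceed 0.23, 0.37, 0.54, 0.74 and 0.95, respectively. The number of these exits is thus stochastically bounded by $G_0+\dots+G_5$, where the $G_q\ge1$ are independent geometric variables with success probabilities $p_q$. Using $P(G_0>j)\le(8/9)^j$, we obtain

$$
P\Big(\sum_{q=0}^5G_q>m\Big)\le\Big(\frac89\Big)^m\prod_{q=1}^5\frac{p_q}{p_q-1/9}<5\Big(\frac89\Big)^m .
$$

This proves (12). ∎

For $N=50$ and $m=44$, equation (12) gives $47\le K\le94$ with probability above 0.79. The time to the next ignition is

$$
\tau\ln\Big(1+\frac{K\Delta}{U_\infty-U_*}\Big).
$$

This is a concave function of $K$ that vanishes at $K=0$. Thus, with probability above 0.79, both the spike charge and the following interval lie within fixed windows spanning at most a factor of two. An exponential distribution puts at most $\max_x(e^{-x}-e^{-2x})=1/4$ into any such window. This is the benchmark for the fixed-bias avalanches [3] that generate the spikes in [1].

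### 4.4. Scales and limitations

For $\hbar\omega=30\,$meV, $\eta=1/3$ and $U_{\rm th}=2.5$, the choice $N=50$ corresponds to $C\approx0.7\,$fF. The spikes are then of order 10 mV on each line.

Regularity costs speed. The third term of (5) requires input currents small compared with $e\nu$. For $\lambda=4$ and $\Gamma=10^{10}\,{\rm s}^{-1}$, we find $e\nu\approx0.2\,$fA, compared with an input of about 1 pA in [1]. The resistances must be correspondingly larger. The circuit is also passive, so the energy of the spikes comes from the input.

Theorem 1 covers nonzero temperature and finite drive, but only for large $\lambda$. Theorem 2 covers $\lambda=4$, but only in the stated limit. We have not derived a bound for $\lambda=4$ at the temperature $k_BT=0.05\,\hbar\omega$ used in [1].

Like [1], we neglect vibrational damping, resistor noise and cotunneling. Cotunneling can ignite avalanches below threshold [10,14]. It is of second order in $\Gamma$, so its neglect requires sufficiently weak contacts at given $\nu\tau$.

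## 5. Summary and conclusions

One FC molecule between two $RC$ elements can replace the three transistors, the quantum dot and the bias supplies of the original molecular neuron, while still firing into both lines. It also integrates its input, fires spikes of nearly fixed charge, and resets. We have proved this behavior for time-dependent input, with errors that can be made exponentially small in $\lambda^2$. At zero temperature and slow drive, the firing is far more regular than a Poisson process already for $\lambda=4$.
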